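\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathcal F}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}{\noindent{\bf Proof:~}}
\def\qee{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title[Free-fermion amplitudes between block states]{Additive estimation of free-fermion amplitudes between block states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the amplitude of a fermionic Gaussian unitary between two products of arbitrary states on blocks of bounded size. We prove that it can be estimated, phase included, to additive error $\eps$ in classical time polynomial in $1/\eps$ and in the number of modes. Earlier algorithms required each non-Gaussian block to hold a single pair of particles. The proof rests on a dimension-free rigidity theorem for two such states with non-negligible overlap. As an application we estimate occupation correlators and parity strings of any weight.
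\end{abstract}

\maketitle

\section{Introduction}

Gurvits's algorithm~\cite{Gur} estimates the permanent of a contraction to additive error $\eps$, in time polynomial in its size and in $1/\eps$. Permanents are the amplitudes of free bosons, so a classical computer can estimate these amplitudes as accurately as a quantum experiment of polynomial length~\cite{AA}. Lim and Oh~\cite{LO} proved that this remains true between arbitrary product states, and matrix product inputs are considered in~\cite{SE}.

For free fermions, amplitudes between Gaussian states are Pfaffians and can be computed exactly~\cite{Val,TD}. The situation changes when the states are products of small non-Gaussian blocks. Exact evaluation is then $\#\mathsf P$-hard~\cite{Iva}, and the corresponding sampling problem is a candidate for quantum advantage~\cite{Osz}. These states are also the generalized product functions of quantum chemistry~\cite{McW}. A quantum computer estimates their amplitudes by a Hadamard test, and the problem is to decide whether a classical computer can do the same. The bosonic proof relies on coherent states, which remain product states under every interferometer. No such family spans the fermionic Fock space.\medskip

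Oh, Oszmaniec, Reardon-Smith and Zimbor\'as~\cite{Oh} solved the problem when the evolution conserves particle number and every block holds one pair of particles. With Heo~\cite{Heo}, they treated all Gaussian evolutions for blocks of two particles in four modes. Both algorithms use the special form of these blocks. We know of no earlier efficient algorithm for general blocks, even for the modulus of the amplitude, and even for the six-mode block $(|111000\ra+|000111\ra)/\sqrt2$.\medskip

We solve the problem for all blocks of bounded size and all Gaussian unitaries. Two things have to be proved. First, if the overlap of two block states is at least $\eps$, then one of them has only $O(\log(2/\eps))$ excitations relative to the other. This gives the modulus. Second, one state can then be moved, one plane rotation at a time and without creating many more excitations, until its blocks fit with those of the other. The amplitude is easy to estimate at the end of this path, and a local estimate at each step carries its phase back to the start.\medskip

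Here is the plan. Section~\ref{s:block} defines block states, and Section~\ref{s:number} compares their number operators. The main results, Theorems~\ref{t:main} and~\ref{t:straight}, are stated in Section~\ref{s:results}. Section~\ref{s:local} gives the local estimates, Section~\ref{s:straight} constructs the path, and Section~\ref{s:algo} combines them. Section~\ref{s:occ} treats occupation statistics, and Section~\ref{s:ext} circuits with several interacting layers. The more technical proofs are in Appendices~\ref{a:comp} and~\ref{a:rigid}.

\section{Block states}\label{s:block}

\subsection{Definitions}

Let $\F$ be the Fock space of $n\ge2$ fermionic modes, with vacuum $|0\ra$, and let $E=\mathbb R^{2n}$. The Majorana operators $\gamma(v)$ are self-adjoint, linear in $v\in E$, and satisfy
\[
\gamma(v)\gamma(w)+\gamma(w)\gamma(v)=2(v,w).
\]
Each mode corresponds to a coordinate plane of $E$. For a subspace $V$, let $\Cl(V)$ be the complex algebra generated by the $\gamma(v)$, $v\in V$. It is graded by parity, and it is a full matrix algebra when $\dim V$ is even. Its even elements commute with $\Cl(V^\perp)$.

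A \emph{Gaussian unitary} is a phase times a product $\gamma(v_1)\cdots\gamma(v_k)$ with unit vectors $v_i$. Matchgate circuits and evolutions under quadratic Hamiltonians have this form. A \emph{Gaussian vector} is the image of $|0\ra$ under a Gaussian unitary. For $R\in SO(E)$ we write $\widehat R$ for a Gaussian unitary with $\widehat R\gamma(v)\widehat R^\dagger=\gamma(Rv)$. If $R$ rotates a single plane $V$, then $\widehat R\in\Cl(V)$, and we call it a \emph{gate}.

An integer $B\ge1$ is fixed throughout.

\begin{definition}
A \emph{block state} is a unit vector $\psi\in\F$, together with an orthogonal decomposition $E=\bigoplus_bF_b$ into subspaces of even dimension at most $2B$, and even minimal projections $Q_b\in\Cl(F_b)$ such that $Q_b\psi=\psi$.
\end{definition}

We write $\la x\ra=\la\psi,x\psi\ra$. For $x\in\Cl(F_b)$ we have $Q_bxQ_b=\la x\ra Q_b$, and $\la x\ra=0$ if $x$ is odd. Expectations therefore factor over distinct blocks.

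Partition the modes into sets of size at most $B$, and apply to $|0\ra$, for each set, an even or odd polynomial in its creation operators. We call the normalized result a \emph{product state}. Product states and their images under Gaussian unitaries are block states. We store them as
\begin{equation}\label{e:store}
x_1x_2\cdots x_k\,g,
\end{equation}
where each $x_b\in\Cl(F_b)$ is even or odd, and $g$ is a Gaussian vector which is a block state for the same decomposition.

A second block state will always be called $\phi$. Its blocks are $E_a$, its minimal projections are $P_a$, and $\Pi_a$ is the orthogonal projection of $E$ onto $E_a$. We say that $\phi$ and $\psi$ are \emph{aligned} if $E=\bigoplus_{a,b}E_a\cap F_b$.

We write $\|\cdot\|$ for vector and operator norms, and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. All constants, including those in $O(\cdot)$ and $\lesssim$, are effective. They depend only on $B$, and on the number $d$ of layers when it appears.

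\subsection{Operations on block states}

We count exact arithmetic operations. As usual in this setting, spectral and polar decompositions of a matrix are taken to cost a polynomial in its size. The overlap of two Gaussian vectors, with its phase, is a Pfaffian by Wick's theorem. Computing in $\Cl(V)$, including changing the basis of $V$, costs $2^{O(\dim V)}n^{O(1)}$.

\begin{lemma}\label{l:moments}
For a block state $\psi$ and $x\in\Cl(V)$, the number $\la x\ra$ can be computed in time $2^{O(\dim V)}n^{O(1)}$.
\end{lemma}

\pf Let $v_1,\dots,v_k$ be an orthonormal basis of $V$, and let $v_i^b$ be the component of $v_i$ in $F_b$. For $S\subseteq[k]$ put $m_t(S)=\la\prod_{i\in S}\gamma(v_i^1+\dots+v_i^t)\ra$. Factorization gives
\[
m_t(S)=\sum_{S'\subseteq S}\pm\,m_{t-1}(S')\Big\la\prod_{i\in S\setminus S'}\gamma(v_i^t)\Big\ra,
\]
with the sign of the shuffle. At most $n$ rounds give the expectations of all monomials of $\Cl(V)$.\qee

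\section{Number operators}\label{s:number}

\subsection{Layers}

A \emph{Majorana system} is a family $y_1,\dots,y_{2n}$ of odd self-adjoint operators on $\F$ with $y_jy_k+y_ky_j=2\delta_{jk}$. Its monomials form a basis of $\Cl(E)$. Its \emph{annihilators} are $c_j=(y_{2j-1}+iy_{2j})/2$, and its \emph{number operator} is $\sum_jc_j^\dagger c_j$. A unit vector spanning the kernel of this operator is its \emph{vacuum}.

\begin{definition}
Two Majorana systems $x,y$ differ by a \emph{layer} in either of the following cases:
\begin{itemize}
\item $x_i=\sum_kO_{ik}y_k$ for a real orthogonal matrix $O$;
\item for some partition of $[2n]$ into parts of size at most $2B$, each $x_i$ is a polynomial in the $y_k$ with $k$ in the part of $i$.
\end{itemize}
\end{definition}

Suppose that $x$ is obtained from $y$ by $d$ layers. Write $\alpha_j,H,\phi$ for the annihilators, number operator and vacuum of $x$, and $c_j,K,\psi$ for those of $y$. Put $\mu=\la\psi,H\psi\ra$, and let $\F_m$ be the spectral subspace on which $K\le m$. Each $\alpha_j$ has degree at most $r=(2B)^d$ in $y$. Hence $\alpha_j$ and $\alpha_j^\dagger$ map $\F_m$ into $\F_{m+r}$.

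\begin{theorem}\label{t:comp}
For every unit vector $v\in\F$,
\[
\big|\la v,Hv\ra^{1/2}-\mu^{1/2}\big|\lesssim\la v,Kv\ra^{1/2}.
\]
\end{theorem}

The proof is in Appendix~\ref{a:comp}. What matters is that the constant does not depend on $n$.

\begin{corollary}\label{c:small}
There is a constant $c>0$ such that $|\la\phi,\psi\ra|\le2e^{-c\mu}$.
\end{corollary}

\pf Assume $\mu>0$, and let $k=\lfloor c'\mu\rfloor$ for a small constant $c'$. By Theorem~\ref{t:comp}, the compression of $H$ to $\F_{2rk}$ has spectrum in $[\mu/4,9\mu/4]$. The compression of $M=1-H/(3\mu)$ therefore has norm at most $11/12$. The vectors $\psi,M\psi,\dots,M^k\psi$ lie in $\F_{2rk}$, and $M\phi=\phi$. So $|\la\phi,\psi\ra|=|\la\phi,M^k\psi\ra|\le(11/12)^k$.\qee

\subsection{The case of block states}

Every block state $\psi$ is a vacuum. Choose an orthonormal basis $(e_j)$ of $F_b$, oriented so that the vacuum of the $\gamma(e_j)$ in this block has the same parity as the range of $Q_b$. Then conjugate the $\gamma(e_j)$ by an even unitary of $\Cl(F_b)$ taking their vacuum projection to $Q_b$. Doing this in all blocks gives a Majorana system with vacuum $\psi$, whose number operator $H_\psi$ satisfies
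\[
\sum_b(1-Q_b)\le H_\psi\le B\sum_b(1-Q_b).
\]
We put $\delta(\psi,v)=\la v,H_\psi v\ra$. The systems of two block states differ by three layers, so the results above apply with $\mu=\delta(\phi,\psi)$. In particular, for every unit vector $v$,
\begin{equation}\label{e:triangle}
\delta(\phi,v)\lesssim\delta(\phi,\psi)+\delta(\psi,v).
\end{equation}
Lemma~\ref{l:moments} computes $\delta(\phi,\psi)$ in polynomial time.

\section{Main results}\label{s:results}

\begin{theorem}\label{t:main}
For every $B$ there is a classical randomized algorithm with the following property. Given two product states $\phi,\psi$ on $n$ modes with blocks of at most $B$ modes, a Gaussian unitary $U$, and $\eps\in(0,1)$, it outputs a number $z$ such that
\[
|z-\la\phi,U\psi\ra|\le\eps
\]
with probability at least $2/3$. Its running time is polynomial in $n$, $1/\eps$ and the length of the description of $U$.
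\end{theorem}

The blocks may all be different, the two partitions of the modes may be unrelated, and $U$ need not conserve particle number. Taking medians of real and imaginary parts makes the failure probability exponentially small in the number of runs. Write $\hat n_j$ for the occupation number of mode $j$.

\begin{corollary}\label{c:obs}
Let $o_1,\dots,o_n$ be functions from $\{0,1\}$ to the closed unit disc. Then
\[
\Big\la U\psi,\prod_jo_j(\hat n_j)\,U\psi\Big\ra
\]
can be estimated to additive error $\eps$ in randomized polynomial time.
\end{corollary}

The phase in Theorem~\ref{t:main} is obtained from the following structural result.

\begin{theorem}\label{t:straight}
Let $\phi,\psi$ be block states with $\delta(\phi,\psi)\le W$, where $W\ge1$. One can compute in polynomial time gates $g_1,\dots,g_L$, with $L\le2n$, such that the block states $\psi_t=g_t\cdots g_1\psi$ satisfy $\delta(\phi,\psi_t)\lesssim W$ for all $t$, and $\psi_L$ is aligned with $\phi$.
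\end{theorem}

\section{Local estimates}\label{s:local}

We keep the notation of Section~\ref{s:number}. Let $u\in\F_m$ be a unit vector, and let $\ell\ge\mu+m$ be a positive integer. For $A\subseteq[n]$ let $\alpha_A$ be the product of the $\alpha_j$, $j\in A$, in increasing order, and put
\[
p(A)=|\la\phi,\alpha_Au\ra|^2,\qquad\rho(A)=\|\alpha_Au\|^2,\qquad S_i=\sum_{|A|=i}\rho(A).
\]
The numbers $p(A)$ form the law of a random set $X$. We have $\rho(A)=\Pr(A\subseteq X)$ and $S_i=\mathbb E\binom{|X|}{i}$.

When $\rho(A)>0$, put $\lambda(A)=\sum_{j\notin A}\rho(A\cup\{j\})/\rho(A)$. This is the mean of $H$ in the normalized vector $\alpha_Au\in\F_{m+r|A|}$. Theorem~\ref{t:comp} gives a constant $C_1\ge1$ such that
\begin{equation}\label{e:lambda}
\lambda(A)\le C_1(\ell+|A|),
\end{equation}
however small $\rho(A)$ is. We set $s=1/(2C_1)$.

The \emph{growth chain} starts at $A_0=\emptyset$. If $\lambda(A_i)>0$, it adds to $A_i$ an element $j\notin A_i$, chosen with probability proportional to $\rho(A_i\cup\{j\})$. Otherwise it stops. Put $Z_i=\lambda(A_0)\cdots\lambda(A_{i-1})/i!$, with $Z_i=0$ if the chain stops before reaching size $i$.

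\begin{lemma}\label{l:chain}
We have $\mathbb EZ_i=S_i$, $Z_i\le2^\ell s^{-i}$ and $\sum_iS_is^i\le2^\ell$. The chain visits a given set $A$ with probability at least $2^{-\ell}s^{|A|}\rho(A)$.
\end{lemma}

\pf Let $|A|=i$ and $\rho(A)>0$. The transition probabilities telescope, so each of the $i!$ paths to $A$ has probability $\rho(A)/(i!\,Z_i)$, with $Z_i$ evaluated on that path. This gives $\mathbb EZ_i=S_i$. By~\eqref{e:lambda}, $Z_is^i\le2^{-i}\binom{\ell+i-1}{i}$, and these bounds sum to $2^\ell$. The other assertions follow.\qee

The inclusion--exclusion formula $p(\emptyset)=\sum_i(-1)^iS_i$ cannot be truncated with these bounds alone, so we change its coefficients.

\begin{lemma}\label{l:trunc}
For every $k$ one can compute numbers $\beta_0,\dots,\beta_k$, with $|\beta_i|\le3^{i+1}/s$, such that
\[
\Big|p(\emptyset)-\sum_{i\le k}\beta_iS_i\Big|\le2^\ell s^{-1}(1+s)^{-k}.
\]
\end{lemma}

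\pf Let $q=1+s$ and $h(\zeta)=(1-q\zeta)/(1-\zeta/q)$. Then $h(0)=1$, $h(1/q)=0$, and $|h|\le q$ on the closed unit disc. Let $\beta_i$ be the value at $1/q$ of the Taylor polynomial of order $k$ of $(h-1)^i$. It vanishes for $i>k$, and Cauchy's estimate gives the bound on $|\beta_i|$. The same estimate, applied to $h^j=\sum_i\binom ji(h-1)^i$, gives
\[
\Big|\mathbf 1_{j=0}-\sum_{i\le k}\beta_i\binom ji\Big|\le q^j\sum_{l>k}q^{-l}=q^{j-k}/s.
\]
Take $j=|X|$ and use $\mathbb Eq^{|X|}=\sum_iS_is^i\le2^\ell$.\qee

In the next two propositions, $\phi$ and $\psi$ are block states and $\ell\ge\delta(\phi,\psi)$ is a positive integer. Both algorithms run in time $e^{O(\ell)}n^{O(1)}$ and fail with probability at most $e^{-\ell}$.

\begin{proposition}\label{p:local}
Let $x,x'\in\Cl(V)$, with $\dim V\le\ell$ and $\|x\psi\|=\|x'\psi\|=1$. Then $\la\phi,x\psi\ra\overline{\la\phi,x'\psi\ra}$ can be estimated to additive error $e^{-\ell}$.
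\end{proposition}

\pf Norms are computable by Lemma~\ref{l:moments}, so by polarization it suffices to estimate $p(\emptyset)$ for $u=x\psi$. This vector lies in $\F_{2B\ell}$. Lemmas~\ref{l:chain} and~\ref{l:trunc} therefore apply with $\ell$ replaced by $(2B+1)\ell$, and $k=O(\ell)$ terms suffice. The variable $\sum_{i\le k}\beta_iZ_i$ is bounded by $e^{O(\ell)}$, so $e^{O(\ell)}$ samples estimate its mean, by Hoeffding's inequality.

A sample requires $O(nk)$ values $\rho(A)=\la x^\dagger\alpha_A^\dagger\alpha_Ax\ra$ with $|A|\le k$. Each of these operators belongs to the algebra of a subspace of dimension at most $\ell+2Bk$, so Lemma~\ref{l:moments} computes its expectation.\qee

The overlap $\la\phi,\psi\ra$ can vanish even when $\delta(\phi,\psi)$ is bounded. We then follow another coordinate of $\psi$.

\begin{proposition}\label{p:anchor}
One can find a set $A$, called an \emph{anchor} of $\psi$, such that $|A|\le2\ell$ and
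\[
|\la\phi,\alpha_A\psi\ra|\ge e^{-O(\ell)}\|\alpha_A\psi\|>0.
\]
\end{proposition}

\pf Take $u=\psi$ and $M=2^\ell s^{-2\ell}$. Call $A$ good if $|A|\le2\ell$ and $p(A)\ge\rho(A)/(4M)>0$. Markov's inequality gives $\Pr(|X|\le2\ell)\ge1/2$, and Lemma~\ref{l:chain} gives $\sum_{|A|\le2\ell}\rho(A)\le M$. Therefore
\[
\sum_{A\text{ good}}\rho(A)\ge\sum_{A\text{ good}}p(A)\ge1/4.
\]
By Lemma~\ref{l:chain} again, the first $2\ell$ steps of the chain visit a good set with probability at least $1/(4M(2\ell+1))$. Run the chain $e^{O(\ell)}$ times. For each visited set, estimate $p(A)/\rho(A)$ within $1/(16M)$ by Proposition~\ref{p:local}, used with a large multiple of $\ell$. Return a set whose estimate is at least $3/(16M)$.\qee

\section{Straightening}\label{s:straight}

\subsection{Two estimates}

The \emph{covariance} of a block state $\psi$ is the antisymmetric contraction $\Gamma$ of $E$ defined by $\la\gamma(v)\gamma(w)\ra=(v,w)+i(v,\Gamma w)$. It preserves every $F_b$. The operator
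\[
G=1+\Gamma^2
\]
lies between $0$ and $1$, and measures how far each direction is from being Gaussian. Let $T_{ab}$ be the compression of $\Pi_a$ to $F_b$. These operators are all projections when the two states are aligned. The next proposition says that they are nearly so in the non-Gaussian directions.

\begin{proposition}\label{p:rigid}
For block states $\phi,\psi$,
\[
\sum_a\|[\Pi_a,\Gamma]\|_2^2+\sum_{a,b}\tr\big(G(T_{ab}-T_{ab}^2)\big)\lesssim\delta(\phi,\psi).
\]
\end{proposition}

The nearly Gaussian directions need separate treatment. Put $\eta=1/(2B(B+1))$. As $G$ has at most $B$ distinct eigenvalues on $F_b$, some open interval of length $\eta$ in $(0,1/(2B))$ contains none of them. Let $F_b^w$ and $F_b^s$ be the spectral subspaces below and above this interval. Their sums over $b$ are the \emph{weak} space $E^w$ and the \emph{strong} space $E^s$. Thus $G\le1/(2B)$ on $E^w$, and $G\ge\eta$ on $E^s$.

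Define $J=\Gamma|\Gamma|^{-1}$ on $E^w$ and $J=0$ on $E^s$. Then $J$ is an orthogonal complex structure on $E^w$. When a Gaussian unitary is applied to $\psi$, we carry all these objects along with it.

\begin{proposition}\label{p:cost}
Let $R\in SO(E)$.
\begin{itemize}
\item[(a)] We have $\delta(\psi,\widehat R\psi)\lesssim\|R-1\|_2^2$.
\item[(b)] If $R$ is the identity on $E^s$ and commutes with $J$, then $\delta(\psi,\widehat R\psi)\lesssim\|(R-1)G^{1/2}\|_2^2$.
\end{itemize}
\end{proposition}

Both propositions are proved in Appendix~\ref{a:rigid}. The rest of this section is linear algebra.

\subsection{Rounding}

\begin{lemma}\label{l:round}
Let $\Hs=\bigoplus_a\Hs_a=\bigoplus_b\Hs'_b$ be two orthogonal decompositions of a real or complex Hilbert space into subspaces of dimension at most $2B$. Let $G\ge0$ preserve each $\Hs'_b$, and let $T_{ab}$ be the compression to $\Hs'_b$ of the projection $\Pi_a$ onto $\Hs_a$. One can compute a unitary $R$ such that each $R\Hs_b'$ has an orthonormal basis contained in $\bigcup_a\Hs_a$, and
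\[
\|(R-1)G^{1/2}\|_2^2\lesssim\sum_{a,b}\tr\big(G(T_{ab}-T_{ab}^2)\big).
\]
\end{lemma}

\pf We first work inside one space $\Hs'_b$ and drop the index $b$. There $\sum_aT_a=1$. Put $\Delta=\sum_a(T_a-T_a^2)$, $\omega=\tr G\Delta$ and $w=\tr G$. Let $t$ be the largest eigenvalue of any $T_a$, say $T_{a_0}e=te$ with $\|e\|=1$. Then $\Delta\ge1-t$, so $w(1-t)\le\omega$.

Let $P$ be the projection onto $e^\perp$, and put $G'=PGP$ and $T_a'=PT_aP$. We have $G\le2w\,ee^*+2G'$, and
\[
\Delta':=\sum_a(T'_a-T_a'^2)=P\Delta P+\sum_{a\ne a_0}PT_aee^*T_aP.
\]
Moreover $\la e,\Delta e\ra\le1-t^2\le2(1-t)$ and $\sum_{a\ne a_0}\|T_ae\|^2\le1-t$. Writing $P=1-ee^*$, we obtain
\[
\tr G'\Delta'\le\|\Delta^{1/2}PG^{1/2}\|_2^2+w(1-t)\le2\omega+4w(1-t)+w(1-t)\le7\omega.
\]
Repeat this in $e^\perp$, at most $2B$ times in all, and do so for every $b$. We obtain an orthonormal basis $(e_i)$ of $\Hs$ adapted to the $\Hs_b'$, with labels $a(i)$ and weights $w_i\ge0$. Writing $\tau_i=\|(1-\Pi_{a(i)})e_i\|$, we have
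\begin{equation}\label{e:atoms}
G\lesssim\sum_iw_ie_ie_i^*,\qquad\sum_iw_i\tau_i^2\lesssim\sum_{a,b}\tr\big(G(T_{ab}-T_{ab}^2)\big).
\end{equation}

Call $i$ good if $\tau_i^2\le1/(8B)$. Fix $a$, and consider the vectors $f_i=\Pi_ae_i$ for the good $i$ with label $a$. Their Gram matrix is the identity minus the Gram matrix of the $e_i-f_i$. On any set of at most $2B+1$ indices it is therefore at least $1/2$. So there are at most $2B$ such indices, and the $f_i$ are independent.

For $i\neq j$ we have $|\la f_i,f_j\ra|\le\tau_i\tau_j$. The projection of $f_i$ onto the span of the preceding $f_j$ thus has squared norm at most $2\tau_i^2\sum_j\tau_j^2\le\tau_i^2/2$. Gram--Schmidt orthonormalization then gives vectors $e_i'\in\Hs_a$ with $\|e_i'-e_i\|\le3\tau_i$.

Complete these vectors to orthonormal bases of the $\Hs_a$, and assign the added vectors arbitrarily to the indices that are not good. For those indices, $\|e_i'-e_i\|^2\le4\le32B\tau_i^2$. By~\eqref{e:atoms}, the map $R:e_i\mapsto e_i'$ has the required properties.\qee

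\subsection{Proof of Theorem~\ref{t:straight}}

\emph{Step 1: we make $J$ preserve the blocks of $\phi$.} On each $F_b$, the Hermitian operator $iJ$ is a function of $i\Gamma$. Because of the spectral gap, this function has bounded Lipschitz constant on the spectrum. Computing in an eigenbasis gives $\|[T_{ab},J]\|_2\lesssim\|[T_{ab},\Gamma]\|_2$. Put $T_a=\bigoplus_bT_{ab}$ and $Y=J-\Gamma$. Then
\[
\|[T_a,Y]\|_2\lesssim\|[T_a,\Gamma]\|_2\le\|[\Pi_a,\Gamma]\|_2.
\]
We also have $YY^T\le G/\eta$, as one checks separately on $E^w$ and $E^s$. The compression of $(\Pi_a-T_a)^2$ to $F_b$ is $T_{ab}-T_{ab}^2$, so
\[
\|(\Pi_a-T_a)Y\|_2^2\le\eta^{-1}\sum_b\tr\big(G(T_{ab}-T_{ab}^2)\big).
\]
Since $[\Pi_a,J]=[\Pi_a,\Gamma]+[T_a,Y]+[\Pi_a-T_a,Y]$, Proposition~\ref{p:rigid} gives $\sum_a\|[\Pi_a,J]\|_2^2\lesssim W$. Equivalently, $J_0=\sum_a\Pi_aJ\Pi_a$ satisfies $\|J-J_0\|_2^2\lesssim W$.

Split each $E_a$ into orthogonal planes on which $J_0$ is a nonnegative multiple of a quarter turn. Let $2k$ be the rank of $J$. Define $J'$ to be this quarter turn on the $k$ planes with the largest multiples, and zero on the others. Then $J'$ preserves every $E_a$ and has the same spectrum as $J$. The Hoffman--Wielandt inequality~\cite{Bh} says that the $\ell^2$ distance between the ordered spectra of two Hermitian matrices is at most their Hilbert--Schmidt distance. Hence $\|J_0-J'\|_2\le\|J_0-J\|_2$, and $\|J-J'\|_2^2\lesssim W$.

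Let $\pi_z,\pi'_z$, for $z\in\{0,i,-i\}$, be the spectral projections of $J,J'$. They are fixed polynomials in $J$ and $J'$. The matrix $X=\sum_z\pi'_z\pi_z$ is real, and it satisfies $XJ=J'X$ and $\|X-1\|_2^2\lesssim W$. The partial isometry in its polar decomposition also intertwines $J$ and $J'$. It extends to an orthogonal intertwiner $R_1$, because the restrictions of $J$ to $\ker X$ and of $J'$ to $(\operatorname{im}X)^\perp$ have the same spectrum. An orthogonal polar factor is a nearest orthogonal matrix, so $\|R_1-1\|_2\le2\|X-1\|_2$.

If $\det R_1=-1$, compose $R_1$ on the left with the reflection in a vector of some $E_a$. Since $W\ge1$, we obtain $R_1\in SO(E)$ such that $\|R_1-1\|_2^2\lesssim W$ and $R_1JR_1^T$ preserves every $E_a$.\medskip

\emph{Step 2: we align the blocks.} By Proposition~\ref{p:cost}(a) and~\eqref{e:triangle}, the state $\psi'=\widehat R_1\psi$ satisfies $\delta(\phi,\psi')\lesssim W$. From now on $F_b,G,J,T_{ab}$ refer to $\psi'$. As $J$ commutes with every $\Pi_a$, both block decompositions restrict to the real space $E^s$ and to the complex space $(E^w,J)$.

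Apply Proposition~\ref{p:rigid} to $\psi'$, and then Lemma~\ref{l:round} in each of these two spaces. We get an orthogonal map $R_2$ of $E^s$ and a complex unitary map $R_3$ of $E^w$, which we extend by the identity. Since $G\ge\eta$ on $E^s$,
\[
\|R_2-1\|_2^2\lesssim W,\qquad\|(R_3-1)G^{1/2}\|_2^2\lesssim W.
\]
We may assume $\det R_2=1$, by changing the sign of one vector $e_i'$. The state $\widehat R_3\widehat R_2\psi'$ is aligned with $\phi$.\medskip

\emph{Step 3: we cut the rotations into gates.} Write each $R_i$ as a product of rotations of mutually orthogonal planes, using complex eigenlines for $R_3$. There are at most $2n$ planes in all. A partial product $R$ of the factors of $R_i$ satisfies $\|(R-1)v\|\le\|(R_i-1)v\|$ for all $v$, so it obeys the same bound as $R_i$.

Use Proposition~\ref{p:cost}(a) for $R_1$ and $R_2$, and Proposition~\ref{p:cost}(b) for $R_3$. The latter applies because $R_2$ does not change $J$, nor $G$ on $E^w$. At most three applications of~\eqref{e:triangle} give $\delta(\phi,\psi_t)\lesssim W$ for each $t$.\qee

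\section{The algorithm}\label{s:algo}

\subsection{Aligned states}

\begin{lemma}\label{l:aligned}
Let $\phi,\psi$ be aligned block states, stored as in~\eqref{e:store}, with $\delta(\phi,\psi)\le\ell$. Let $|A|\le2\ell$ and $u=\alpha_A\psi/\|\alpha_A\psi\|$. Then $\la\phi,u\ra$ can be estimated to additive error $e^{-\ell}$, with failure probability at most $e^{-\ell}$, in time $e^{O(\ell)}n^{O(1)}$.
\end{lemma}

\pf Suppose that $E_a\cap F_b$ has odd dimension. The parity operators of $E_a$ and $F_b$ then anticommute. As $\psi$ is an eigenvector of the second, the first has mean zero in $\psi$, which implies $\la P_a\ra\le1/2$. This can happen for at most $2\ell$ indices $a$.

Merge these blocks, and the blocks supporting the $\alpha_j$ with $j\in A$, into one block $E_*$. Each $E_*\cap F_b$ has even dimension, since its complement in $F_b$ does. Merge the $F_b$ that meet $E_*$ nontrivially into one block $F_*\supseteq E_*$. Now $\phi$ and $u$ are block states, except that each has one block of dimension $O(\ell)$, and all intersections of blocks have even dimension.

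Split these intersections into planes. This defines $n$ modes such that every block of either state is a union of modes. Let $\Omega$ be a Gaussian vector which is their vacuum.

In~\eqref{e:store}, the vector $g$ is proportional to $h_1\cdots h_k\Omega$, where $h_b$ is a Gaussian unitary in the algebra of the $b$th block. The constant of proportionality is an overlap of Gaussian vectors, so it can be computed. We thus write both $\phi$ and $u$, with their phases, as products of block creation polynomials applied to $\Omega$.

Their coordinates $\phi(S)$ and $u(S)$ in the occupation basis are then products of table entries and reordering signs. The tables have size $e^{O(\ell)}$. Sample $S$ with probability $|\phi(S)|^2$, block by block. The variable $u(S)/\phi(S)$ has mean $\la\phi,u\ra$ and second moment at most $1$, so a median of means gives the estimate.\qee

\subsection{Proof of Theorem~\ref{t:main}}

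Take $\ell=\lceil C\log(2n/\eps)\rceil$ for a large constant $C$.\medskip

\noindent\fbox{\begin{minipage}{0.95\textwidth}
{\bf Algorithm.}\\
Input: $\phi,U,\psi,\eps$.\\
Output: an estimate of $\la\phi,U\psi\ra$.
\begin{enumerate}
\item Put $\psi_0=U\psi$ and compute $\mu=\delta(\phi,\psi_0)$. If $2e^{-c\mu}\le\eps$, return $0$.
\item Estimate $|\la\phi,\psi_0\ra|^2$ within $\eps^2/4$. If the estimate is at most $\eps^2/2$, return $0$.
\item Compute the gates $g_t$ and the states $\psi_t$ of Theorem~\ref{t:straight}.
\item Put $A_0=\emptyset$, and find an anchor $A_t$ of $\psi_t$ for $1\le t\le L$. Write $z_t=\la\phi,\alpha_{A_t}\psi_t\ra/\|\alpha_{A_t}\psi_t\|$.
\item Estimate $z_L$ and all the ratios $z_t/z_{t+1}$, each with relative error at most $\eps/(6n)$. Return the product of the estimates.
\end{enumerate}
\end{minipage}}\medskip

An answer returned in step 1 is correct by Corollary~\ref{c:small}. Otherwise $\mu\lesssim\log(2/\eps)$, and Proposition~\ref{p:local} performs step 2. An answer returned there is correct too, and if none is returned then $|z_0|\ge\eps/2$.

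By Theorem~\ref{t:straight}, $\delta(\phi,\psi_t)\le\ell$ for all $t$. Proposition~\ref{p:anchor} therefore performs step 4, and $|z_t|\ge e^{-O(\ell)}$ for all $t$.

Both $\alpha_{A_t}\psi_t$ and $\alpha_{A_{t+1}}\psi_{t+1}=\alpha_{A_{t+1}}g_{t+1}\psi_t$ have the form $x\psi_t$, with $x$ in the algebra of a common subspace of dimension $O(\ell)$. Proposition~\ref{p:local} estimates $z_t\overline{z_{t+1}}$ and $|z_{t+1}|^2$, whose quotient is $z_t/z_{t+1}$. Lemma~\ref{l:aligned} estimates $z_L$. We use both with a large multiple of $\ell$, so that their additive errors give the relative errors required in step 5.

The exact product is $z_0=\la\phi,U\psi\ra$, and it has at most $3n$ factors. The returned value thus has error at most $(e^{\eps/2}-1)|z_0|\le\eps$. There are $O(n)$ calls, each failing with probability at most $e^{-\ell}$ and costing $e^{O(\ell)}n^{O(1)}=(n/\eps)^{O(1)}$.\qee

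\subsection{Relation with previous works}

The estimators of~\cite{Oh,Heo} use $O(\eps^{-2})$ samples, and~\cite{Oh} allows a pair to spread over a block of any size. Where they apply, they are much faster than our algorithm, whose exponent grows with $B$. Theorem~\ref{t:main} removes the hypothesis on the content of the blocks.

For shallow qubit circuits, Bravyi, Gosset and Liu~\cite{BGL2} showed that a large output probability forces concentration on few excitations. They deduced a quasi-polynomial algorithm for probabilities, and left the sign of mean values open. Coudron et al.~\cite{Cou} obtained polynomial time for probabilities. Those circuits have bounded light cones, which a Gaussian unitary does not have. Theorem~\ref{t:comp} takes the place of that property here.

Several of our tools are adapted from other settings. The growth chain is a form of Knuth's estimator~\cite{Knu}, and Lemma~\ref{l:trunc} uses the change of variable familiar from Barvinok's interpolation method~\cite{Bar}. The sampling step in Lemma~\ref{l:aligned} is due to Van den Nest~\cite{VdN}. Updating a configuration after each gate is in the spirit of~\cite{BGL1}.

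Proposition~\ref{p:rigid} is a quantitative statement of Darmois--Skitovich type; see~\cite{Cue} for a bosonic one. Its use of higher cumulants comes from independent component analysis~\cite{Com}. The first half of Lemma~\ref{l:round} is an elementary version, in bounded dimension, of the orthogonalization of almost projective measurements~\cite{dlS}.

\section{Occupation statistics}\label{s:occ}

\noindent{\bf Proof of Corollary~\ref{c:obs}:} Every point of the unit disc is the midpoint of two points of the unit circle. Replace each value of each $o_j$, independently, by a uniform choice between two such points. This gives random functions $\tilde o_j$ of modulus one. The operator $D=\prod_j\tilde o_j(\hat n_j)$ is a Gaussian unitary, and its mean is $\prod_jo_j(\hat n_j)$. Draw $O(\eps^{-2})$ such operators, estimate each $\la\psi,U^\dagger DU\psi\ra$ within $\eps/2$ by Theorem~\ref{t:main}, and average.\qee

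This covers the probability of any occupation pattern on any set of modes, and every parity string $\prod_{j\in S}(-1)^{\hat n_j}$ with its sign. Taking $o_j(k)=e^{i\theta w_jk}$ gives the characteristic function of $\sum_jw_j\hat n_j$. If the $w_j$ are integers of polynomial size, finite Fourier inversion gives the law of this sum within $\eps$ in total variation, in polynomial time.

\section{Extensions}\label{s:ext}

Theorem~\ref{t:comp} holds for any fixed number of layers. It therefore also applies to circuits in which free evolutions of arbitrary length alternate with interactions on all the modes.

\begin{theorem}\label{t:depth}
Fix $B$ and $d$. Let $V$ be a product of $d$ unitaries, each of which is either Gaussian or a product of even unitaries on disjoint sets of at most $B$ modes. Then $|\la0|V|0\ra|^2$ can be computed within $\eps$ in deterministic time $n^{O(\log(2/\eps))}$.
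\end{theorem}

\pf Let $y$ be the standard Majorana system, and put $x_j=V^\dagger y_jV$. These systems differ by $d$ layers, and their vacua are $|0\ra$ and $V^\dagger|0\ra$. Expand $H$ as a polynomial of degree at most $2r$ in $y$, and compute $\mu$. By Corollary~\ref{c:small} we may assume $\mu\lesssim\log(2/\eps)$. Apply Lemma~\ref{l:trunc} with $u=|0\ra$ and $k=O(\log(2/\eps))$. The numbers $S_i=\la0|\binom Hi|0\ra$, $i\le k$, are computed exactly inside $\F_{2rk}$, which has dimension $n^{O(k)}$.\qee

For these deeper circuits we obtain neither the phase nor a polynomial dependence on $1/\eps$. Lemma~\ref{l:moments} and Theorem~\ref{t:straight} both use the presence of a single Gaussian layer between the blocks.

\appendix

\section{Proof of Theorem~\ref{t:comp}}\label{a:comp}

\subsection{Derivatives}

For an operator $x$ of parity $|x|$, put $\partial_jx=\frac12(y_jx-(-1)^{|x|}xy_j)$. The $\partial_j$ are anticommuting graded derivations. On a monomial in $y$, the map $\partial_j$ is left multiplication by $y_j$ if $y_j$ occurs, and zero otherwise. For a tuple $I$ of indices, $\partial_I$ denotes the iterated derivative.

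For even or odd operators $u,w$ we have the commutation rule
\begin{equation}\label{e:swap}
uw=\sum_{k\ge0}\pm\frac{2^k}{k!}\sum_{L\in[2n]^k}(\partial_Lw)(\partial_Lu),
\end{equation}
with signs depending only on $k$ and on the two parities. Indeed, let $u,w$ be monomials with $m$ common variables. Then $uw=(-1)^{|u||w|+m}wu$, the inner sum is $\pm k!\binom mk wu$, and $\sum_k(-2)^k\binom mk=(-1)^m$.

Let $x=(x_i)$ be a family of operators of the same parity. Let $M_{p,q}(x)$ be the matrix with operator entries $\partial_I\partial_{I'}x_i$. Its rows are indexed by the pairs $(i,I)$ with $I\in[2n]^p$, and its columns by $I'\in[2n]^q$. We call $x$ \emph{tame} if the following are bounded by constants:
\begin{itemize}
\item the degrees in $y$ and the norms of the $x_i$;
\item the norms of $M_{p,q}(x)$ and $M_{p,q}(x^\dagger)$, for all $p\ge0$ and $q\ge1$.
\end{itemize}

For a tame family and a fixed $i$, the matrix $N_{p,q}(x_i)=(\partial_I\partial_{I'}x_i)_{I,I'}$ is bounded for all $p,q\ge0$. For $q\ge1$ it is a submatrix of $M_{p,q}(x)$. For $q=0<p$ its adjoint is, up to sign, a row of $M_{0,p}(x^\dagger)$.

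\begin{lemma}\label{l:tame}
If $(x_i)$ and $(z_i)$ are tame, so is $(x_iz_i)$. A Majorana system obtained from $y$ by $d$ layers is tame.
\end{lemma}

\pf By the Leibniz rule, $M_{p,q}(xz)$ is a signed sum of a bounded number of matrices with entries
\[
(\partial_{I_1}\partial_{I_1'}x_i)(\partial_{I_2}\partial_{I_2'}z_i),
\]
with rows $(i,I_1,I_2)$ and columns $(I_1',I_2')$. If $I_2'$ is nonempty, this matrix is a composition of two bounded ones. First a matrix $M(z)$ turns the index $I'_2$ into $(i,I_2)$. Then a matrix $\bigoplus_iN(x_i)$ turns $I'_1$ into $I_1$.

If $I_2'$ is empty, then $I_1'$ is not. By~\eqref{e:swap}, the matrix is a bounded linear combination of matrices with entries
\[
\sum_L(\partial_L\partial_{I_2}z_i)(\partial_L\partial_{I_1}\partial_{I_1'}x_i).
\]
Here a matrix $M(x)$ turns $I_1'$ into $(i,L,I_1)$, and then a matrix $\bigoplus_iN(z_i)$ turns $L$ into $I_2$. The adjoint family $(z_i^\dagger x_i^\dagger)$ is treated in the same way. This proves the first assertion.

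The system $y$ itself is tame. An orthogonal layer multiplies each $M_{p,q}$ by an orthogonal matrix, and the members of a Majorana system are self-adjoint of norm one.

For a layer of the second kind, number the positions inside each part, padding small parts with zeros. Each position gives a family indexed by the parts. Each new family is a sum of at most $4^B$ products of old ones, with scalar coefficients depending on the part. These coefficients have modulus at most one, because monomials are orthonormal for the normalized trace. So the new families are tame, and so is their union, as there are at most $2B$ of them.\qee

\subsection{Normal ordering}

Write polynomials in the $c_j,c_j^\dagger$ with all creation operators on the left. Let $\pi_{p,q}x$ be the part of $x$ with $p$ creators and $q$ annihilators, and put $x^+=\sum_p\pi_{p,0}x$. The derivation $\nabla_j=\partial_{2j-1}-i\partial_{2j}$ satisfies $\nabla_jc_k=\delta_{jk}$ and $\nabla_jc_k^\dagger=0$.

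\begin{lemma}\label{l:normal}
Applied entrywise to a matrix of polynomials of bounded degree, $\pi_{p,q}$ increases the norm by at most a constant factor. If the $x_i$ have bounded degree and the matrix $(\nabla_jx_i)_{i,j}$ has bounded norm, then
\[
\sum_i\|(x_i-x_i^+)v\|^2\lesssim\la v,Kv\ra\qquad(v\in\F).
\]
\end{lemma}

\pf For $|t|\le1$, the map $\Theta_t=\sum_{p,q}\bar t^{\,p}t^q\pi_{p,q}$ does not increase norms of operator matrices. Indeed, it is the $*$-homomorphism $c_j\mapsto tc_j+(1-|t|^2)^{1/2}c_j'$, where the $c_j'$ are $n$ new modes, followed by compression to the subspace on which these modes are empty. The functions $\bar t^{\,p}t^q$ are linearly independent on the disc. In bounded degree, $\pi_{p,q}$ is therefore a fixed linear combination of finitely many $\Theta_t$.

Euler's identity gives $x_i-x_i^+=\sum_jm_{ij}c_j$, where
\[
m_{ij}=\sum_{p,q\ge0}\frac{(-1)^{p+q}}{q+1}\,\pi_{p,q}(\nabla_jx_i).
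\]
The matrix $(m_{ij})$ is bounded by the first assertion, and $\sum_j\|c_jv\|^2=\la v,Kv\ra$.\qee

We can now prove the theorem. Put $k=\la v,Kv\ra$ and $f_i=\alpha_i^+$. By Lemmas~\ref{l:tame} and~\ref{l:normal}, $\sum_i\|(\alpha_i-f_i)v\|^2\lesssim k$. It remains to show that
\begin{equation}\label{e:f}
\Big(\sum_i\|f_iv\|^2\Big)^{1/2}=\sqrt\mu+O(\sqrt k).
\end{equation}

For $A\subseteq[n]$ put $z_{i,A}=\nabla_A(f_i^\dagger)$. Since $f_i$ is a polynomial in the creators only, Wick's theorem gives
\[
f_i^\dagger f_i=\sum_{A:\ z_{i,A}\text{ even}}z_{i,A}^\dagger z_{i,A}-\sum_{A:\ z_{i,A}\text{ odd}}z_{i,A}^\dagger z_{i,A},
\]
where $A$ is the set of contracted modes.

The operator $z_{i,A}$ contains annihilators only, so $z_{i,A}^+$ is a scalar. This scalar vanishes when $z_{i,A}$ is odd. Its modulus is that of the coefficient of $\prod_{j\in A}c_j^\dagger$ in $f_i$, and hence
\[
\sum_{i,A}|z_{i,A}^+|^2=\sum_i\|f_i\psi\|^2=\sum_i\|\alpha_i\psi\|^2=\mu.
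\]

We have $\nabla_jz_{i,A}=\sum_q\pi_{0,q}(\nabla_j\nabla_A\alpha_i^\dagger)$. By Lemmas~\ref{l:tame} and~\ref{l:normal}, the matrix with these entries, with rows $(i,A)$ and columns $j$, is bounded. Lemma~\ref{l:normal} then gives $\sum_{i,A}\|(z_{i,A}-z_{i,A}^+)v\|^2\lesssim k$. Thus the even terms contribute $(\sqrt\mu+O(\sqrt k))^2$ to $\sum_i\|f_iv\|^2$, and the odd terms contribute $O(k)$. This proves~\eqref{e:f}.\qee

\section{Proofs of Propositions~\ref{p:rigid} and~\ref{p:cost}}\label{a:rigid}

\subsection{Proof of Proposition~\ref{p:rigid}}

Let $\Lambda$ be the complex exterior algebra of $E$. An ordered orthonormal basis of $E$ gives an orthonormal basis $(e_S)$ of $\Lambda$ and monomials $\gamma_S\in\Cl(E)$. The element $\mathbf g=\sum_S\gamma_S\otimes e_S$ of the ordinary tensor product $\Cl(E)\otimes\Lambda$ does not depend on this basis. Define the moments $\chi$, the cumulants $\kappa$ and the Wick polynomials $w_T$ of $\psi$ by
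\[
\chi=\sum_S\la\gamma_S\ra e_S,\qquad\kappa=\log\chi,\qquad\sum_Tw_T\otimes e_T=\mathbf g\,(1\otimes\chi^{-1}).
\]
The elements $\chi$ and $\kappa$ are even, hence central. We have $w_\emptyset=1$, and $\la w_T\ra=0$ for $T\neq\emptyset$.

In a basis adapted to the $F_b$, both $\mathbf g$ and $\chi$ factor over the blocks. So $\chi=\prod_b\chi_b$ and $\kappa=\sum_b\kappa_b$, with $\chi_b,\kappa_b$ in the exterior algebra of $F_b$. In particular $\kappa$ has degree at most $2B$. Its part of degree two is $\frac i2\sum_{j,k}\Gamma_{jk}\,e_j\wedge e_k$.\medskip

\emph{Step 1: a Bessel inequality.} Let $1\le m\le2B$ and $y=\sum_{|T|=m}s_Tw_T$. We claim that
\begin{equation}\label{e:bessel}
\|y\psi\|^2+\|y^\dagger\psi\|^2\lesssim\sum_T|s_T|^2.
\end{equation}
The claim does not depend on the basis, so take one adapted to the $F_b$. Then $w_T$ is a product of bounded operators of mean zero, one for each block met by $T$. The projection $Q_b$ kills $w_T\psi$ if $T$ meets the block $b$, and fixes it otherwise. Sets $T$ meeting different collections of blocks therefore give orthogonal vectors. Each collection corresponds to a bounded number of sets $T$. The same holds for the $w_T^\dagger\psi$, and~\eqref{e:bessel} follows.\medskip

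\emph{Step 2: the cumulants nearly split along $E_a$.} Fix $a$, and put $\delta_a=\|(1-P_a)\psi\|$. Note that $\sum_a\delta_a^2\le\delta(\phi,\psi)$. Take a basis adapted to $E_a\oplus E_a^\perp$, with $E_a$ first. Let $\chi'$ and $\chi''$ be the images of $\chi$ under the algebra projections onto the exterior algebras of $E_a$ and $E_a^\perp$. Then
\[
\xi_a=\kappa-\log\chi'-\log\chi''
\]
is the sum of the terms of $\kappa$ which involve both subspaces.

Let $x=\gamma_S\in\Cl(E_a)$, and let $y$ be as in Step 1, with all sets $T$ indexing vectors of $E_a^\perp$. Then $y\in\Cl(E_a^\perp)$, so $y$ commutes with $P_a$ and commutes with $x$ up to sign. Write
\[
xy=P_axP_ay+(1-P_a)xP_ay\pm yx(1-P_a).
\]
The operator $P_axP_a$ is $P_a$ times a scalar of modulus at most one, and $\la P_ay\ra=-\la(1-P_a)y\ra$. It follows that
\[
|\la xy\ra|\le\delta_a\,(2\|y\psi\|+\|y^\dagger\psi\|).
\]
By~\eqref{e:bessel} and duality, $\sum_T|\la\gamma_Sw_T\ra|^2\lesssim\delta_a^2$, where $T$ runs over the sets of $1$ to $2B$ indices of $E_a^\perp$.

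Now $\la\gamma_Sw_T\ra$ is the coefficient of $e_S\wedge e_T$ in $\chi(\chi'')^{-1}$. Work modulo degrees above $2B$, where the wedge product has bounded norm. We have shown that $\chi(\chi'')^{-1}=\chi'+O(\delta_a)$. The element $(\chi')^{-1}$ is bounded, so $\exp\xi_a=1+O(\delta_a)$. The logarithm is a fixed polynomial in this truncated algebra, and $\delta_a\le1$. Hence
\begin{equation}\label{e:xi}
\|\xi_a\|\lesssim\delta_a.
\end{equation}
The part of degree two of $\xi_a$ has squared norm $\frac12\|[\Pi_a,\Gamma]\|_2^2$. This bounds the first sum of the proposition.\medskip

\emph{Step 3: the higher cumulants control $G$.} Let $\iota_v$ be contraction with $v$, and let $\kappa_b^{\ge4}$ be the part of $\kappa_b$ of degree at least four. We claim that
\begin{equation}\label{e:G}
(v,Gv)\lesssim\|\iota_v\kappa_b^{\ge4}\|^2\qquad(v\in F_b).
\end{equation}

For $x=\sum_Sx_S\gamma_S\in\Cl(F_b)$ put $\tilde x=\sum_Sx_Se_S$. Then $\|\tilde x\|\le\|x\|$, and $\la x\ra=(\chi_b,\tilde x)$ for the bilinear pairing. If $x$ is odd, its commutator and anticommutator with $\gamma(v)$ correspond to $2v\wedge\tilde x$ and $2\iota_v\tilde x$ respectively. Since
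\[
\iota_v\chi_b=(\iota_v\kappa_b)\wedge\chi_b=(-i\Gamma v+\iota_v\kappa_b^{\ge4})\wedge\chi_b,
\]
we obtain
\[
\la\gamma(v)x-x\gamma(v)\ra+i\la\gamma(\Gamma v)x+x\gamma(\Gamma v)\ra=2\big((\iota_v\kappa_b^{\ge4})\wedge\chi_b,\tilde x\big).
\]
Put $\sigma=\gamma(v)-i\gamma(\Gamma v)$ and take $x=Q_b\sigma^\dagger$. Then $x\psi=0$ and $\|x\|=\|\sigma\psi\|$, and the left side equals $-\|\sigma\psi\|^2$. So $\|\sigma\psi\|\lesssim\|\iota_v\kappa_b^{\ge4}\|$. Finally $\|\sigma\psi\|^2=\|v\|^2-\|\Gamma v\|^2=(v,Gv)$, which proves~\eqref{e:G}.\medskip

\emph{Step 4: conclusion.} For $4\le m\le2B$, regard the part of degree $m$ of $\kappa$ as an antisymmetric tensor $\kappa^{(m)}$. The projection $\Pi_a\otimes(1-\Pi_a)\otimes1^{\otimes(m-2)}$ sees only $\xi_a$. The images of the tensors $\kappa_b^{(m)}$ under it are mutually orthogonal, because their third legs lie in different blocks. By~\eqref{e:xi},
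\[
\sum_b\big\la\kappa_b^{(m)},\big(T_{ab}\otimes(1-T_{ab})\otimes1^{\otimes(m-2)}\big)\kappa_b^{(m)}\big\ra\lesssim\delta_a^2.
\]
By antisymmetry the same holds with the first two legs exchanged. For $t,t'\in[0,1]$ we have $t(1-t')+t'(1-t)\ge t(1-t)$. Let $v$ run over an orthonormal eigenbasis of $T_{ab}$, with eigenvalues $t_v$. Adding the two inequalities and summing over $m$ gives
\[
\sum_b\sum_vt_v(1-t_v)\,\|\iota_v\kappa_b^{\ge4}\|^2\lesssim\delta_a^2.
\]
By~\eqref{e:G}, $\sum_b\tr(G(T_{ab}-T_{ab}^2))\lesssim\delta_a^2$. Summing over $a$ ends the proof.\qee

\subsection{Proof of Proposition~\ref{p:cost}}

Put $\theta(x)=\widehat R^\dagger x\widehat R$, so that $\theta(\gamma(v))=\gamma(R^{-1}v)$. We have to bound $\sum_b\|(1-Q_b)\widehat R\psi\|^2$.

For (a), note that $\|(1-Q_b)\widehat R\psi\|=\|(\theta(Q_b)-Q_b)\psi\|$. Expand $Q_b$ in the monomials of an orthonormal basis $(e_j)$ of $F_b$. This gives $\|\theta(Q_b)-Q_b\|^2\lesssim\sum_j\|(R^{-1}-1)e_j\|^2$, and we sum over $b$.\medskip

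For (b), put $f(v)=(\gamma(v)-i\gamma(Jv))/2$ for $v\in E^w$. Then $\theta(f(v))=f(R^{-1}v)$, and
\begin{equation}\label{e:occ}
\|f(v)\psi\|^2=\tfrac12(v,(1-|\Gamma|)v)\le(v,Gv).
\end{equation}
In each $F_b^w$ choose a complex orthonormal basis of eigenvectors $v_i$ of $G$, with eigenvalues $\nu_i\le1/(2B)$. The $f_i=f(v_i)$ are annihilators. Put $u_i=(R^{-1}-1)v_i$.

Fix $b$, and let $i$ run over the indices of this block. In the irreducible module of $\Cl(F_b)$, let $\psi_b$ be a unit vector spanning the range of $Q_b$. Write $\psi_b=\sum_If_I^\dagger\psi_I$, where every $\psi_I$ is killed by all the $f_i$. By~\eqref{e:occ}, $\|\psi_I\|^2\le\nu_i$ for $i\in I$, and $\|\psi_\emptyset\|^2\ge1/2$.

The algebra $\Cl(F_b^s)$ acts as the full matrix algebra on the common kernel of the $f_i$. In this algebra, let $P$ be the projection onto $\psi_\emptyset$, and let $x_I$ be the operator that sends $\psi_\emptyset$ to $\psi_I$ and vanishes on $\psi_\emptyset^\perp$. Then $x_I$ has the parity of $|I|$, and $\|x_I\|^2\le2\nu_i$ for $i\in I$.

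The operator $X=\sum_{I\ne\emptyset}f_I^\dagger x_I$ is even and bounded, with $X^{B+1}=0$ and $\psi_b=(1+X)\psi_\emptyset$. So $Y=(1+X)^{-1}$ is even and bounded, and
\begin{equation}\label{e:kill}
(1-P)Y\psi=0,\qquad f_iY\psi=0.
\end{equation}
As $\theta$ fixes $\Cl(F_b^s)$, the bounds on the $x_I$ give
\begin{equation}\label{e:Y}
\|\theta(Y)-Y\|^2\lesssim\|\theta(X)-X\|^2\lesssim\sum_i\nu_i\|u_i\|^2.
\end{equation}

The projection onto $\psi_\emptyset$ in $\Cl(F_b)$ is $Q^0=P\prod_if_if_i^\dagger$, and $(1-Q_b)(1+X)Q^0=0$. Hence $1-Q_b=(1-Q_b)(1+X)(1-Q^0)Y$. Using~\eqref{e:kill} and~\eqref{e:Y}, we get
\begin{align*}
\|(1-Q_b)\widehat R\psi\|^2
&\lesssim\|(1-P)\theta(Y)\psi\|^2+\sum_i\|\theta(f_i)\theta(Y)\psi\|^2\\
&\lesssim\sum_i\nu_i\|u_i\|^2+\sum_i\|f(u_i)Y\psi\|^2.
\end{align*}
Let $u_i'$ be the component of $u_i$ orthogonal to $F_b$. The other component contributes nothing, by~\eqref{e:kill}, and $f(u_i')$ commutes with $Y$. So~\eqref{e:occ} gives $\|f(u_i)Y\psi\|^2\lesssim(u_i',Gu_i')\le(u_i,Gu_i)$.

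Summing over all blocks, we obtain
\[
\delta(\psi,\widehat R\psi)\lesssim\|(R^{-1}-1)G^{1/2}\|_2^2+\|G^{1/2}(R^{-1}-1)\|_2^2.
\]
Both terms equal $\|(R-1)G^{1/2}\|_2^2$, the first after multiplication by $R$ and the second after transposition.\qee

\end{document}
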